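\documentclass[english]{amsart}
\usepackage{a4wide,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n+1}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Parabolic weak porosity via a Vitali covering]{Parabolic weak porosity and Muckenhoupt distance weights via a Vitali covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lahdelma, Myyryl\"ainen and V\"ah\"akangas that parabolic weak porosity characterizes the parabolic Muckenhoupt $A_1$ distance weights with time-lag. We measure the sublevel sets of the distance function inside a backward paraboloid, where the Vitali covering lemma shows that they decay geometrically. The proof needs no dyadic stopping time construction, no doubling property of holes and no earlier theory of parabolic weights.
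\end{abstract}

\maketitle

\section{Introduction}

Whether a weight of the form $\dist(\cdot,E)^{-\alpha}$ satisfies a Muckenhoupt condition depends on how the holes of the set $E$ are distributed. For the class $A_1$, the relevant property is weak porosity. This was shown by Vasin \cite{Vasin} on the circle and by Anderson et al.\ \cite{ALMV} in $\R^n$. Aimar et al.\ \cite{AGGM} obtained a one-sided version on the real line. For related characterizations in terms of medians, see \cite{PU,GU}.

The parabolic Muckenhoupt classes of Kinnunen and Saari \cite{KS}, see also \cite{KM}, compare a weight on a space-time rectangle with the same weight on a later rectangle, the two being separated by a time-lag. Kong, Yang and Yuan \cite{KYY} showed that a distance weight in the parabolic class $A_1^+(\gamma)$ forces a forward-in-time weak porosity of $E$. Lahdelma, Myyryl\"ainen and V\"ah\"akangas \cite{LMV} proved the converse, and hence the following result.

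\begin{theorem}[\cite{LMV}]
Let $E\subseteq\Rn$ be nonempty and closed, and let $0<\gamma<1$. Then $E$ is parabolic weakly porous if and only if some negative power of the parabolic distance to $E$ lies in $A_1^+(\gamma)$.
\end{theorem}

The purpose of this paper is to give a short proof. We prove the full quantitative statement \cite[Theorem 7.2]{LMV}, including the equivalence with $\alpha$-improvement, as Theorem \ref{thm:main}. The exponents we obtain are not optimized. For finer information on them, see \cite[Theorem 3.8, Corollary 4.6]{LMV} and \cite[Theorem 1.4]{KKYY}.

The difficulty is that every application of porosity involves a shift in time, so that an iteration drifts out of the rectangle where it started. In \cite{LMV} the drift is controlled by a doubling theorem for maximal holes, a stopping time for forward-in-time dyadic parents and an induction on the porosity constants. A second proof, by Kinnunen, Kong, Yang and Yuan \cite{KKYY}, goes through a median characterization of parabolic BLO. This rests on a chaining estimate for medians, a John--Nirenberg inequality proved by a dyadic stopping time argument, and the theory of $A_\infty^+(\gamma)$. Lahdelma and V\"ah\"akangas \cite{LV} obtained the same median characterization independently, also by chaining and dyadic stopping times.

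Our strategy is to work in a region that the iteration never leaves, namely a backward paraboloid. Every point $z$ of the paraboloid is joined to the vertex by a chain of rectangles inside the paraboloid. The chain is simply the orbit of one rectangle under a parabolic dilation centered at $z$, see Lemma \ref{lem:chain}. If the distance function is above a given level at the vertex and below it at $z$, then it crosses that level somewhere along the chain. At the crossing, it is comparable to the level on a fixed portion of a rectangle. A Vitali covering now gives geometric decay of the sublevel sets, with no error term, see Theorem \ref{thm:decay}. The aperture of the paraboloid can be taken as large as we wish, so all time-lags are treated at once.

Several ingredients have earlier sources. The covering step is a form of the growing ink spots argument of Krylov and Safonov \cite{KrS}. Paraboloids and Vitali coverings are used together in proofs of Harnack inequalities, see \cite{Savin,Wang,AJ}. Forward-in-time chains are a standard tool for parabolic BMO \cite{Saari,MOS}, and our chains follow parabolic trajectories like those in \cite{NZ}. Linking two rectangles that overlap up to half of the porosity constant is an idea from the proof of \cite[Theorem 5.1]{LMV}. The comparisons between holes and distances are of the kind used in \cite{ALMV,KYY,LMV}. Finally, the statement of Theorem \ref{thm:decay} is essentially contained in the more general results of \cite{KKYY,LV}. Our contribution is its proof, which uses no outside result other than the covering lemma.

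\section{Preliminaries}

We fix the notation, which mostly follows \cite{LMV}, and recall the dyadic lattice.

\subsection{Basic notation}
Fix $1<p<\infty$. Points of $\Rn$ are written $z=(x,t)$ with $x\in\R^n$ and $t\in\R$, and $|\cdot|$ denotes Lebesgue measure. The parabolic metric is
\[
\dist_p\big((x,t),(y,s)\big)=\max\big\{\|x-y\|_\infty,|t-s|^{1/p}\big\}.
\]
Its closed balls satisfy $|B(z,r)|=2^{n+1}r^{n+p}$. We use the Vitali covering lemma \cite[Theorem 1.2]{Heinonen} in the following form. Every family of balls with positive and uniformly bounded radii has a countable pairwise disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the whole family.

Let $Q(x,L)=\prod_{i=1}^n[x_i-L/2,x_i+L/2)$. A \emph{rectangle} with side length $L>0$ and truncation $0\le\gamma<1$ is a set
\[
R=Q(x,L)\times[t-L^p,t-\gamma L^p).
\]
We write $l_x(R)=L$ and $l_t(R)=(1-\gamma)L^p$. The parabolic diameter of $R$ is at most $L$. For $\theta>1$, let $R^\theta=R+(0,\theta l_t(R))$. If $(x,t)\in R$ and $(x_0,t_0)\in R^\theta$, then
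\begin{equation}\label{eq:lag}
\|x-x_0\|_\infty\le l_x(R)\quad\text{and}\quad(\theta-1)l_t(R)\le t_0-t\le(\theta+1)l_t(R).
\end{equation}

We call a rectangle $P$ \emph{standard} if its truncation is at most $1/2$. In that case
\begin{equation}\label{eq:volume}
\tfrac12 l_x(P)^{n+p}\le|P|\le l_x(P)^{n+p}.
\end{equation}
Let $\frac12P$ be the concentric box obtained by halving all $n+1$ edges of $P$. A point of $\frac12P$ and a point outside $P$ differ by at least $l_x(P)/4$ in space or by at least $l_t(P)/4\ge l_x(P)^p/8$ in time. Hence, if a standard rectangle $P$ is \emph{$E$-free}, meaning that $P\cap E=\emptyset$, then
\begin{equation}\label{eq:free}
\dist_p(\cdot,E)\ge l_x(P)/8\quad\text{on }\tfrac12P.
\end{equation}

\subsection{Parabolic dyadic lattice}
Fix an integer $d\ge1$ and put $N=2^{dp}>2$. Let $R$ be a standard rectangle with truncation $1-h$. Cut each spatial edge of $R$ into $2^d$ equal parts and the temporal edge into $k$ equal parts, where $k=\lceil N\rceil$ if $h\ge(N+1)/(2N)$ and $k=\lfloor N\rfloor$ otherwise. The pieces have truncation $1-hN/k$. They are standard, because
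\[
\frac12\le\frac{N+1}{2\lceil N\rceil}\le\frac{hN}{k}\le h
\qquad\text{or}\qquad
h\le\frac{hN}{k}\le\frac{N+1}{2\lfloor N\rfloor}\le1
\]
in the two cases, respectively. Repeating the division $m\ge0$ times gives a finite partition $\mathcal D_m(R)$ of $R$ into congruent standard rectangles with side length $2^{-dm}l_x(R)$. This is the only property of the lattice that we need. We write $\mathcal D(R)=\bigcup_{m\ge0}\mathcal D_m(R)$.

\section{Parabolic weak porosity and Muckenhoupt classes}

In this section we recall the three conditions of the main theorem and reduce them to a single condition on the distance function. Throughout, $E\subseteq\Rn$ is nonempty and closed.

\subsection{Definitions}
For a standard rectangle $R$, let $\mathcal M(R)$ be an $E$-free member of $\mathcal D(R)$ with the largest side length. If there is no $E$-free member, let $\mathcal M(R)=\emptyset$.

\begin{definition}\label{def:porous}
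Let $c,\delta\in(0,1)$ and $\theta>1$. The set $E$ is \emph{$(c,\delta,\theta)$-weakly porous} if every standard rectangle $R$ has finitely many pairwise disjoint $E$-free subrectangles $P_k\in\mathcal D(R)$ with
\[
|P_k|\ge\delta|\mathcal M(R^\theta)|\quad\text{for all }k,\qquad\text{and}\qquad\sum_k|P_k|\ge c|R|.
\]
A $(c_0,\delta_0,\theta)$-weakly porous set $E$ is \emph{$\alpha$-improving}, where $\alpha>0$, if there is $K>0$ with the following property. For each $0<\delta\le\delta_0$, the set $E$ is $(c,\delta,\theta)$-weakly porous for some $c\in(0,1)$ with $1-c\le K\delta^\alpha$.
\end{definition}

For $0<\gamma<1$, put $\theta_\gamma=(1+\gamma)/(1-\gamma)>1$. The pairs usually denoted by $R^-(\gamma)$, $R^+(\gamma)$ are, up to null sets, the pairs $R$, $R^{\theta_\gamma}$ with $R$ of truncation $\gamma$.

\begin{definition}
Let $0<\gamma<1$. A nonnegative function $w\in L^1_{\rm loc}(\Rn)$ belongs to $A_1^+(\gamma)$ if there is $C_0\ge1$ such that
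\[
\frac1{|R|}\int_Rw\,dz\le C_0\essinf_{R^{\theta_\gamma}}w
\]
for every rectangle $R$ with truncation $\gamma$.
\end{definition}

\subsection{The growth condition}
The next definition is the median condition of \cite[Theorem 1.2(ii)]{KKYY}, written for a continuous function $u$ in place of $-\ln u$.

\begin{definition}
Let $0\le\gamma<1$ and $\theta>1$. A continuous function $u\colon\Rn\to[0,\infty)$ satisfies the \emph{$(\gamma,\theta)$-growth condition} with constants $c,\delta\in(0,1)$ if
\[
\big|\{z\in R:u(z)\ge\delta u(z_0)\}\big|\ge c|R|
\]
for every rectangle $R$ with truncation $\gamma$ and every $z_0\in R^\theta$.
\end{definition}

\begin{lemma}\label{lem:growth}
Let $u=\dist_p(\cdot,E)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E$ is $(c,\delta,\theta)$-weakly porous, then $u$ satisfies the $(0,\theta)$-growth condition with constants $2^{-n-1}c$ and $2^{-d-4}(\theta+1)^{-1}\delta$.
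\item If $b>0$ and $u^{-b}\in A_1^+(\gamma)$ with constant $C_0$, then $u$ satisfies the $(\gamma,\theta_\gamma)$-growth condition with constants $1/2$ and $(2C_0)^{-1/b}$.
\end{enumerate}
In both cases $E$ has empty interior.
\end{lemma}

\begin{proof}
(i) Every standard rectangle contains an $E$-free rectangle, so $E$ has empty interior. Let $R$ have truncation $0$ and side length $L$, and let $z_0\in R^\theta$. We may assume that $r=u(z_0)>0$. By \eqref{eq:lag}, every point of $R$ is within distance $(\theta+1)L$ of $z_0$. Thus, if $r\ge2(\theta+1)L$, then $u\ge r/2$ on $R$ and we are done.

Otherwise, let $m\ge0$ be the least integer for which $\ell=2^{-dm}L<r$. Then
\[
\ell\ge\min\{L,2^{-d}r\}\ge2^{-d}(\theta+1)^{-1}r.
\]
The member of $\mathcal D_m(R^\theta)$ that contains $z_0$ has diameter less than $r$, so it is $E$-free. By \eqref{eq:volume}, the rectangles $P_k$ of Definition \ref{def:porous} therefore satisfy
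\[
l_x(P_k)^{n+p}\ge\delta|\mathcal M(R^\theta)|\ge\tfrac12\delta\ell^{n+p},
\]
and so $l_x(P_k)\ge\delta\ell/2$. By \eqref{eq:free}, we have $u\ge\delta\ell/16\ge2^{-d-4}(\theta+1)^{-1}\delta r$ on $\bigcup_k\frac12P_k$. This subset of $R$ has measure at least $2^{-n-1}c|R|$.

(ii) Local integrability of $u^{-b}$ gives $|E|=0$, so $E$ has empty interior. Let $R$ have truncation $\gamma$, and let $z_0\in R^{\theta_\gamma}$ with $u(z_0)>0$. By continuity, the essential infimum of $u^{-b}$ over $R^{\theta_\gamma}$ is at most $u(z_0)^{-b}$. With $\delta=(2C_0)^{-1/b}$, Chebyshev's inequality gives
\[
\big|\{z\in R:u(z)<\delta u(z_0)\}\big|\le\delta^bu(z_0)^b\int_Ru^{-b}\,dz\le C_0\delta^b|R|=\tfrac12|R|.\qedhere
\]
\end{proof}

\section{Decay of sublevel sets}

This section contains the main argument. We show that the growth condition for one time-lag implies a power decay for every time-lag. Neither the set $E$ nor the dyadic lattice plays a role here.

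\subsection{Chains in a paraboloid}
The backward paraboloid with vertex $z_0=(x_0,t_0)$, aperture $\kappa>0$ and height $T>0$ is
\[
D(z_0,\kappa,T)=\big\{(x,t):0<t_0-t\le T,\ \|x-x_0\|_\infty^p\le\kappa(t_0-t)\big\}.
\]
For $0\le\gamma<1$ and $\theta>1$, put
\[
\kappa(\gamma,\theta)=1+\frac1{(1-\gamma)(\theta-1)}.
\]

\begin{lemma}\label{lem:chain}
Let $0\le\gamma<1$, $\theta>1$, $0<c<1$ and $\kappa\ge\kappa(\gamma,\theta)$. There is $A=A(n,p,\theta,c,\kappa)\ge1$ with the following property. For every paraboloid $D=D(z_0,\kappa,T)$ and every $z\in D$, there are rectangles $P_0,P_1,\dots$ with truncation $\gamma$ such that $z_0\in P_0^\theta$, $l_x(P_j)\to0$, and for all $j\ge0$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P_j\subseteq D$,
\item $P_j\cup P_j^\theta\subseteq B\big(z,Al_x(P_j)\big)$,
\item $|P_j\setminus P_{j+1}^\theta|\le\frac c2|P_j|$.
\end{enumerate}
\end{lemma}

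\begin{proof}
We may assume that $z_0=0$. Write $z=(x,t)$, so that $t<0$. Let $0<q<1$ be a number to be chosen at the end, independently of $z$ and $T$. Define $H,L>0$ by
\[
\theta H=(1-q^p)|t|\quad\text{and}\quad H=(1-\gamma)L^p.
\]
Set
\[
P_0=Q(0,L)\times[-\theta H,-\theta H+H),\qquad
\Delta(y,s)=\big(x+q(y-x),\,t+q^p(s-t)\big),
\]
and $P_j=\Delta^j(P_0)$. Then $P_0^\theta=Q(0,L)\times[0,H)$ contains $z_0$. The dilation $\Delta$ fixes $z$, multiplies parabolic distances by $q$ and multiplies measures by $q^{n+p}$. The rectangle $P_j$ has truncation $\gamma$ and side length $q^jL$, and $P_j^\theta=\Delta^j(P_0^\theta)$. In particular, it suffices to prove (ii) and (iii) for $j=0$.

(i) Let $(y,s)\in P_0$. Then $t<s<0$ and $\|y\|_\infty^p\le L^p\le\kappa(\theta-1)H\le-\kappa s$. Put $\lambda=q^j$ and
\[
(y',s')=\Delta^j(y,s)=\big((1-\lambda)x+\lambda y,\,t+\lambda^p(s-t)\big).
\]
Then $t\le s'\le s$. By the convexity of $\|\cdot\|_\infty^p$ and the inequality $\lambda^p\le\lambda$,
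\[
\|y'\|_\infty^p\le(1-\lambda)\|x\|_\infty^p+\lambda\|y\|_\infty^p\le-\kappa\big(t+\lambda(s-t)\big)\le-\kappa s'.
\]
Hence $(y',s')\in D$.

(ii) Since $|t|\le\theta L^p/(1-q)$ and $\kappa\ge1$, we have
\begin{equation}\label{eq:M}
\dist_p(z,0)\le(\kappa|t|)^{1/p}\le ML,\qquad\text{where }M=\Big(\frac{\kappa\theta}{1-q}\Big)^{1/p}.
\end{equation}
Every point of $P_0\cup P_0^\theta$ is within distance $\theta^{1/p}L\le ML$ of the origin. Thus (ii) holds with $A=2M$.

(iii) The choice of $H$ gives
\[
P_1^\theta=\Delta(P_0^\theta)=Q\big((1-q)x,qL\big)\times[-\theta H,-\theta H+q^pH).
\]
The temporal edge of this rectangle misses the fraction $1-q^p$ of the temporal edge of $P_0$. Each spatial edge misses a length of at most $(1-q)L+(1-q)\|x\|_\infty$ of the corresponding edge of $P_0$. By \eqref{eq:M},
\[
\frac{|P_0\setminus P_1^\theta|}{|P_0|}\le(1-q^p)+n(1-q)+n(\kappa\theta)^{1/p}(1-q)^{1-1/p}.
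\]
Since $p>1$, the right-hand side tends to zero as $q\to1$. We choose $q=q(n,p,\theta,c,\kappa)$ so that it is at most $c/2$.
\end{proof}

\subsection{The decay estimate}
We now apply the chains to the sublevel sets of $u$.

\begin{theorem}\label{thm:decay}
Suppose that $u$ satisfies the $(\gamma,\theta)$-growth condition with constants $c$ and $\delta$. Let $0\le\gamma'<1$ and $\theta'>1$. Then there are $C\ge1$ and $\varepsilon>0$, depending only on $n,p,c,\delta,\gamma,\theta,\gamma'$ and $\theta'$, such that
\begin{equation}\label{eq:decay}
\big|\{z\in R:u(z)<\lambda u(z_0)\}\big|\le C\lambda^\varepsilon|R|
\end{equation}
for every rectangle $R$ with truncation at most $\gamma'$, every $z_0\in R^{\theta'}$ and every $\lambda>0$.
\end{theorem}

\begin{proof}
Let $D=D(z_0,\kappa,T)$, where $\kappa=\max\{\kappa(\gamma,\theta),\kappa(\gamma',\theta')\}$ and $T=(\theta'+1)l_x(R)^p$. By \eqref{eq:lag} we have $R\subseteq D$. Moreover,
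\[
|D|\le2^n(\kappa T)^{n/p}T\le C_1|R|
\]
with $C_1=C_1(n,p,\kappa,\gamma',\theta')\ge1$. For $k=0,1,\dots$, define
\[
F_k=\{z\in D:u(z)<\delta^ku(z_0)\}.
\]

Fix $k$, put $a=\delta^ku(z_0)$, and let $z\in F_k$. Consider the rectangles $P_j$ that Lemma \ref{lem:chain} provides for $z$. The rectangle $P_0^\theta$ contains $z_0$, so it meets $\{u\ge a\}$. On the other hand, the rectangles $P_j^\theta$ shrink to $z$, and $u$ is continuous with $u(z)<a$. Hence there is an index $j$ such that $P_j^\theta$ meets $\{u\ge a\}$ but $P_{j+1}^\theta$ does not.

By the growth condition, $u\ge\delta a$ on a subset of $P_j$ of measure at least $c|P_j|$. By Lemma \ref{lem:chain}(iii), $u<a$ on $P_j$ outside a set of measure at most $\frac c2|P_j|$. Since $P_j\subseteq D$, it follows that
\[
|(F_k\setminus F_{k+1})\cap P_j|\ge\tfrac c2|P_j|.
\]
The ball $B_z=B(z,Al_x(P_j))$ contains $P_j$, and therefore
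\[
|(F_k\setminus F_{k+1})\cap B_z|\ge\eta|B_z|,\qquad\text{where }\eta=2^{-n-2}c(1-\gamma)A^{-n-p}<1.
\]

The balls $B_z$ with $z\in F_k$ cover $F_k$, and their radii are bounded because $D$ is bounded. The Vitali covering lemma gives a pairwise disjoint subfamily $\{B_i\}$ such that
\[
|F_k|\le5^{n+p}\sum_i|B_i|\le5^{n+p}\eta^{-1}|F_k\setminus F_{k+1}|.
\]
Define $\varepsilon>0$ by $\delta^\varepsilon=1-5^{-n-p}\eta$. The last estimate says that $|F_{k+1}|\le\delta^\varepsilon|F_k|$. Thus $|F_k|\le C_1\delta^{k\varepsilon}|R|$ for all $k$.

If $\delta^{k+1}<\lambda\le\delta^k$, then the set in \eqref{eq:decay} lies in $F_k$, and \eqref{eq:decay} holds with $C=C_1\delta^{-\varepsilon}$. For $\lambda>1$ the estimate is trivial.
\end{proof}

\section{Full characterization of distance weights}

Both the Muckenhoupt condition and the $\alpha$-improvement can be read off from \eqref{eq:decay}.

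\begin{theorem}\label{thm:main}
Let $E\subseteq\Rn$ be nonempty and closed, let $\theta>1$ and let $0<\gamma<1$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are $c,\delta\in(0,1)$ such that $E$ is $(c,\delta,\theta)$-weakly porous.
\item There are $c_0,\delta_0\in(0,1)$ and $\alpha>0$ such that $E$ is $(c_0,\delta_0,\theta)$-weakly porous and $\alpha$-improving.
\item There is $\beta>0$ such that $\dist_p(\cdot,E)^{-\beta(n+p)}\in A_1^+(\gamma)$.
\end{enumerate}
The constants in each condition, including the exponents and the $A_1^+(\gamma)$ constant, can be chosen to depend only on those in any other condition and on $n,p,d,\theta$ and $\gamma$.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). It therefore suffices to assume (i) or (iii) and to prove both (ii) and (iii). Let $u=\dist_p(\cdot,E)$. By Lemma \ref{lem:growth}, the set $E$ has empty interior and $u$ satisfies a growth condition. Hence Theorem \ref{thm:decay} applies with any $\gamma'$ and $\theta'$.

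To prove (iii), take $\gamma'=\gamma$ and $\theta'=\theta_\gamma$. Let $C$ and $\varepsilon$ be as in \eqref{eq:decay}, and put $b=\varepsilon/2$. Let $R$ be a rectangle with truncation $\gamma$. The set $R^{\theta_\gamma}\setminus E$ is nonempty, and for every point $z_0$ in it,
\[
\int_R\Big(\frac{u(z_0)}{u(z)}\Big)^{b}dz
=\int_0^\infty\big|\{z\in R:u(z)<s^{-1/b}u(z_0)\}\big|\,ds
\le|R|+C|R|\int_1^\infty\frac{ds}{s^2}.
\]
In particular, $u^{-b}$ is locally integrable. Taking the infimum over $z_0$, and recalling that $u^{-b}=\infty$ on $E$, we obtain
\[
\frac1{|R|}\int_Ru^{-b}\,dz\le(1+C)\inf_{R^{\theta_\gamma}}u^{-b}.
\]
This gives (iii) with $\beta=b/(n+p)$.

To prove (ii), take $\gamma'=1/2$ and $\theta'=\theta$, and let $C$ and $\varepsilon$ now be the corresponding constants. Let $R$ be a standard rectangle with side length $L$. Since $E$ is closed and has empty interior, $\mathcal M(R^\theta)$ is nonempty. Let $\ell\le L$ be its side length and $z_0\in R^\theta$ its center. By \eqref{eq:free}, we have $\ell\le8u(z_0)$.

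Given $0<\delta\le1/2$, put $\rho=(2\delta)^{1/(n+p)}\ell\le L$, and choose $m\ge0$ such that
\[
\rho\le2^{-dm}L<2^d\rho.
\]
By \eqref{eq:volume}, every $P\in\mathcal D_m(R)$ satisfies
\[
|P|\ge\tfrac12\rho^{n+p}=\delta\ell^{n+p}\ge\delta|\mathcal M(R^\theta)|.
\]
If such a rectangle $P$ meets $E$, then
\[
u<2^d\rho\le2^{d+3}(2\delta)^{1/(n+p)}u(z_0)\quad\text{on }P.
\]
By \eqref{eq:decay}, the members of $\mathcal D_m(R)$ that meet $E$ have total measure at most $K\delta^\alpha|R|$, where $\alpha=\varepsilon/(n+p)$ and $K=2^{(d+3)\varepsilon+\alpha}C$. The remaining members are $E$-free and have total measure at least $(1-K\delta^\alpha)|R|$.

Choose $0<\delta_0\le1/2$ with $K\delta_0^\alpha\le1/2$. Then $E$ is $(1-K\delta^\alpha,\delta,\theta)$-weakly porous for every $0<\delta\le\delta_0$, which is (ii). The stated dependence of the constants follows from Lemma \ref{lem:growth}, Theorem \ref{thm:decay} and the formulas above.
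\end{proof}

\begin{remark}
Condition (iii) does not involve $\theta$ or $d$, and condition (i) does not involve $\gamma$. The validity of the three conditions is therefore independent of these parameters. Thus the time-lag invariance of parabolic weak porosity, which is an ingredient of the proof in \cite{LMV}, is here a consequence of the theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGGM}
H.~Aimar, I.~G\'omez, I.~G\'omez Vargas, and F.~J. Mart\'in-Reyes, \emph{One-sided Muckenhoupt weights and one-sided weakly porous sets in $\mathbb R$}, J. Funct. Anal. \textbf{289} (2025), no.~10, Paper No. 111110.

\bibitem{ALMV}
T.~C. Anderson, J.~Lehrb\"ack, C.~Mudarra, and A.~V. V\"ah\"akangas, \emph{Weakly porous sets and Muckenhoupt $A_p$ distance functions}, J. Funct. Anal. \textbf{287} (2024), no.~8, Paper No. 110558.

\bibitem{AJ}
V.~Arya and V.~Julin, \emph{Harnack inequality for degenerate fully nonlinear parabolic equations}, arXiv:2506.10608 (2025).

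\bibitem{GU}
A.~C. Goksan and I.~Uriarte-Tuero, \emph{One-sided median porous sets and one-sided Muckenhoupt distance functions}, arXiv:2607.01167 (2026).

\bibitem{Heinonen}
J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Universitext, Springer, New York, 2001.

\bibitem{KKYY}
J.~Kinnunen, W.~Kong, D.~Yang, and W.~Yuan, \emph{New median characterization of parabolic BMO with time lag and its application to characterizing parabolic Muckenhoupt distance functions via parabolic median porosity}, arXiv:2612.34954 (2026).

\bibitem{KM}
J.~Kinnunen and K.~Myyryl\"ainen, \emph{Characterizations of parabolic Muckenhoupt classes}, Adv. Math. \textbf{444} (2024), Paper No. 109612.

\bibitem{KS}
J.~Kinnunen and O.~Saari, \emph{Parabolic weighted norm inequalities and partial differential equations}, Anal. PDE \textbf{9} (2016), no.~7, 1711--1736.

\bibitem{KYY}
W.~Kong, D.~Yang, and W.~Yuan, \emph{One-sided and parabolic BLO spaces with time lag and their applications to Muckenhoupt $A_1$ weights and doubly nonlinear parabolic equations}, arXiv:2602.09741 (2026).

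\bibitem{KrS}
N.~V. Krylov and M.~V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), no.~1, 161--175.

\bibitem{LMV}
H.~Lahdelma, K.~Myyryl\"ainen, and A.~V. V\"ah\"akangas, \emph{Parabolic weak porosity and parabolic Muckenhoupt distance functions}, arXiv:2604.12561 (2026).

\bibitem{LV}
H.~Lahdelma and A.~V. V\"ah\"akangas, \emph{Parabolic reverse median inequalities, Muckenhoupt classes and BMO}, arXiv:2612.31194 (2026).

\bibitem{MOS}
K.~Myyryl\"ainen, T.~Oikari, and O.~Saari, \emph{Domains with globally exponentially integrable parabolic forward-in-time BMO}, arXiv:2509.24486 (2025).

\bibitem{NZ}
L.~Niebel and R.~Zacher, \emph{A trajectorial interpretation of Moser's proof of the Harnack inequality}, arXiv:2212.07977 (2022).

\bibitem{PU}
M.~Pasquariello and I.~Uriarte-Tuero, \emph{Medians, oscillations, and distance functions}, arXiv:2507.21020 (2025).

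\bibitem{Saari}
O.~Saari, \emph{Parabolic BMO and global integrability of supersolutions to doubly nonlinear parabolic equations}, Rev. Mat. Iberoam. \textbf{32} (2016), no.~3, 1001--1018.

\bibitem{Savin}
O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{Vasin}
A.~V. Vasin, \emph{The limit set of a Fuchsian group and the Dyn'kin lemma}, J. Math. Sci. (N.Y.) \textbf{129} (2005), no.~4, 3977--3984.

\bibitem{Wang}
Y.~Wang, \emph{Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J. \textbf{62} (2013), no.~2, 671--697.

\end{thebibliography}

\end{document}
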